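\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mI}{\mathcal I}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mV}{\mathcal V}
\newcommand{\mW}{\mathcal W}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Psh}{\operatorname{Psh}}
\newcommand{\Pro}{\operatorname{Pro}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lan}{\operatorname{Lan}}
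\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\y}{\mathsf y}

\begin{document}

\title{The equipment of weakly enriched categories by a lifting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Leoncini's theorem that categories enriched in a monoidal model category $\mV$, together with weak $\mV$-functors and Quillen profunctors, form a proarrow equipment. The hypotheses are unchanged. We obtain the conjoint of a weak $\mV$-functor from two factorizations and one lift. The triangle identities then follow from four strict equations between enriched natural transformations. Derived adjunctions and the homotopical Yoneda lemma are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We revisit the theorem on which Leoncini \cite{Leo26} bases his formal theory of weak enrichment: every weak $\mV$-functor has a right adjoint among Quillen profunctors. The statement concerns a localized $2$-category, but we show that the work can all be done before localizing.

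\subsubsection*{A first look at the argument}
A weak $\mV$-functor is a particular kind of left Quillen functor $F$ between categories of enriched presheaves. It already has a right adjoint $G$. The trouble is that $G$ need not be left Quillen, so it has to be approximated by a left Quillen functor $R\to G$. The counit of $F\dashv G$ restricts to $FR\to\id$. In place of a unit we only have a cospan
$$\id\longrightarrow GF\longleftarrow RF,$$
whose middle term need not be left Quillen either.

We approximate $GF$ as well, by a left Quillen functor $E$ through which \emph{both} legs factor strictly. The monad $GF$ acts on $F$ and on $G$. The first action restricts to a map $FE\to F$, and the lifting axiom turns the second into a map $ER\to R$. Once $RF\to E$ is inverted, each of these two maps proves one triangle identity.

\subsubsection*{Overview and results}
We prove the following, which is \cite[Theorem 3.15]{Leo26}.

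\medskip
\emph{\textbf{Theorem \ref{th:main}.} Let $\mV$ be a symmetric monoidal model category with cofibrant unit, such that $\mV$-valued diagrams on any small locally cofibrant $\mV$-category carry the projective model structure. Then the inclusion
$$\mV\Cat^h\to\Pro_{\mV}$$
of weak $\mV$-functors into Quillen profunctors, between small locally fibrant-cofibrant $\mV$-categories, is an equipment.}
\medskip

\textbf{Section \ref{sec:equipments}} recalls equipments and states the four equations. \textbf{Section \ref{sec:main}} contains the definitions and the proof. We quote only textbook facts, which are listed in \S\ref{sec:assumptions}. The later results of \cite{Leo26}, such as the comparison with quasicategories, are statements about this equipment, and we do not reprove them.

\subsubsection*{History and related work}
Equipments are due to Wood \cite{Woo82}. Producing a unit by inverting a comparison map such as $RF\to GF$ is a classical device in duality theory, see Dold--Puppe \cite{DP80} and Lewis--May--Steinberger \cite[III.1]{LMS86}. Its $2$-categorical form appears in Street--Walters \cite{SW78}. Units presented by zigzags are also familiar in homotopy theory, for instance in Vieira's quasiadjunctions \cite[\S2.1]{Vie21}.

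For dg-categories, weak functors are Keller's quasi-functors \cite{Kel94}. Their right adjoints among derived bimodules were obtained by Drinfeld \cite[16.6]{Dri04} and Genovese \cite[Corollary 6.6]{Gen17}. Imamura \cite{Ima24} characterized all left adjoint derived bimodules and studied the resulting equipment. Anno and Logvinenko \cite{AL16} treat homotopy adjunctions of dg-bimodules by means of bar constructions. These works are specific to chain complexes.

The closest work is \cite{Leo26}, which contains the only proof for a general base that we know of. It first identifies the hom-categories of $\Pro_{\mV}$ with homotopy categories of diagrams (the homotopical Yoneda lemma, \cite[Lemma 3.7]{Leo26}) and derives $F\dashv G$ on those categories \cite[Lemma 3.4]{Leo26}. The counit and the unit are transported through these two correspondences, and the triangle identities are checked by calculating with derived mates. Our proof does without both lemmas and without that calculation.

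We keep from \cite{Leo26} the definitions, the formula for $R$ with its map to $G$, and the observation that this comparison remains invertible on presheaves equivalent to representables. Lemma \ref{lem:basic}, Corollary \ref{cor:detect} and Lemma \ref{lem:compose} also have counterparts there, and are proved again here. Lemma \ref{lem:cof} is a form of the standard Quillen property of weighted colimits, cf.\ \cite{Gam10,Shu06}. What we add is the functor $E$ and the lift $ER\to R$.

\section{Equipments}\label{sec:equipments}

We write horizontal composition and whiskering by juxtaposition, and vertical composition of $2$-cells by $\circ$.

\begin{definition}[\cite{Woo82}]\label{def:equipment}
A pseudofunctor $\mK\to\mM$ from a $2$-category to a bicategory is an \emph{equipment} if it is the identity on objects, is locally fully faithful, and sends each arrow to an arrow having a right adjoint. This right adjoint is called the \emph{conjoint}.
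\end{definition}

\subsection{Adjunctions in a localization}\label{sec:localization}
Let $\mL$ be a $2$-category. Let $\mW$ be a class of $2$-cells which contains the identities and is closed under vertical composition and whiskering. Invert $\mW$ in each hom-category. Since localization commutes with finite products, horizontal composition descends. We get a $2$-category $\mL[\mW^{-1}]$ and a $2$-functor $\mL\to\mL[\mW^{-1}]$ which is the identity on objects and on arrows.

\begin{lemma}\label{lem:four}
Let $F\colon A\to B$, $R\colon B\to A$ and $E\colon A\to A$ be arrows of $\mL$. Suppose given $2$-cells
$$\epsilon\colon FR\to\id_B,\qquad \id_A\xrightarrow{\ i\ }E\xleftarrow{\ j\ }RF,\qquad \lambda\colon FE\to F,\qquad \rho\colon ER\to R,$$
with $j\in\mW$, such that
\begin{align}
\lambda\circ Fi&=\id_F, & \lambda\circ Fj&=\epsilon F,\label{eq:left}\\
\rho\circ iR&=\id_R, & \rho\circ jR&=R\epsilon.\label{eq:right}
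\end{align}
Then $F\dashv R$ in $\mL[\mW^{-1}]$, with counit $\epsilon$ and unit $\eta=j^{-1}\circ i$.
\end{lemma}

\begin{proof}
Since $j\circ\eta=i$, we have
\begin{gather*}
\epsilon F\circ F\eta=\lambda\circ Fj\circ F\eta=\lambda\circ Fi=\id_F,\\
R\epsilon\circ\eta R=\rho\circ jR\circ\eta R=\rho\circ iR=\id_R.\qedhere
\end{gather*}
\end{proof}

\section{The equipment of weak functors}\label{sec:main}

\subsection{Assumptions and conventions}\label{sec:assumptions}
Fix a symmetric monoidal model category $\mV$ whose unit $\mathbf 1$ is cofibrant. A $\mV$-category is \emph{locally cofibrant}, or \emph{locally fibrant-cofibrant}, if all its hom-objects have the named property. We write $[-,-]$ for categories of $\mV$-functors, and \emph{transformation} means $\mV$-natural transformation. As in \cite{Leo26}, we assume that for each small locally cofibrant $\mI$ the category $[\mI,\mV]$ has the projective model structure, whose weak equivalences and fibrations are objectwise.

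The letters $\mA,\mB,\mC$ denote small locally fibrant-cofibrant $\mV$-categories, and $\mI$ a small locally cofibrant one. Put $\Psh(\mA)=[\mA^{\op},\mV]$, with hom-objects $\Hom(-,-)$ and Yoneda embedding $\y_{\mA}$. Tensor products of cofibrant objects are cofibrant, so
$$[\mI,\Psh(\mA)]\cong[\mI\otimes\mA^{\op},\mV]$$
has the projective model structure too. We always use this one.

We quote the following facts.
\begin{itemize}
\item[(K)] \cite[Theorems 4.38 and 4.51]{Kel82} A $\mV$-functor $Z\colon\mA\to\Psh(\mB)$ has an extension $\widehat Z=\Lan_{\y_{\mA}}Z\colon\Psh(\mA)\to\Psh(\mB)$, with right adjoint $M\mapsto\Hom(Z-,M)$. We identify $\widehat Z\y_{\mA}$ with $Z$. Every left adjoint $\mV$-functor $S\colon\Psh(\mA)\to\Psh(\mB)$ is isomorphic to $\widehat{S\y_{\mA}}$. For such an $S$ and an \emph{arbitrary} $\mV$-functor $T$, each transformation $S\y_{\mA}\to T\y_{\mA}$ extends uniquely to a transformation $S\to T$.
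\item[(M1)] \cite[Lemma 1.1.12]{Hov99} Left Quillen functors preserve weak equivalences between cofibrant objects. Right Quillen functors preserve those between fibrant objects.
\item[(M2)] \cite[Theorem 1.2.10]{Hov99} In the homotopy category of a model category, an isomorphism from a cofibrant object to a fibrant object is represented by a weak equivalence.
\item[(M3)] \cite[Lemma 4.2.2]{Hov99} For an adjunction of two variables between model categories, the tensor, cotensor and hom forms of the pushout-product axiom are equivalent.
\end{itemize}

\subsection{Lemmas on cofibrations}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{itemize}
\item[(a)] For a cofibration $K\to L$ and a fibration $M\to N$ in $\Psh(\mB)$, the map
$$\Hom(L,M)\to\Hom(L,N)\times_{\Hom(K,N)}\Hom(K,M)$$
is a fibration in $\mV$. It is trivial if one of the two given maps is.
\item[(b)] Cofibrations in $[\mI,\Psh(\mB)]$ are objectwise cofibrations in $\Psh(\mB)$.
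\item[(c)] Representable presheaves on $\mB$ are fibrant and cofibrant.
\item[(d)] If $Z\colon\mA\to\Psh(\mB)$ has cofibrant values, then $\widehat Z$ is left Quillen.
\end{itemize}
\end{lemma}

\begin{proof}
Cotensors and (trivial) fibrations in $\Psh(\mB)$ are objectwise. So $\Psh(\mB)$ inherits the cotensor form of the pushout-product axiom from $\mV$, and (M3) gives (a). Evaluation at $x\in\mI$ has the right adjoint $M\mapsto M^{\mI(-,x)}$, which preserves trivial fibrations because $\mI$ is locally cofibrant. This gives (b). The presheaf $\y_{\mB}b$ is fibrant because its values are. It is cofibrant because maps $\y_{\mB}b\to M$ correspond to maps $\mathbf 1\to M(b)$, and $\mathbf 1$ is cofibrant. This is (c). For (d), the right adjoint of $\widehat Z$ preserves fibrations and trivial fibrations, by (a) with $K$ initial.
\end{proof}

\begin{lemma}\label{lem:cof}
Let $\alpha\colon S\to T$ be a transformation of left adjoint $\mV$-functors $\Psh(\mA)\to\Psh(\mB)$, and let $Y$ be cofibrant in $[\mI,\Psh(\mA)]$. If the components of $\alpha$ at representables are cofibrations (respectively trivial cofibrations), then so is $\alpha Y\colon SY\to TY$ in $[\mI,\Psh(\mB)]$.
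\end{lemma}

\begin{proof}
Let $M\to N$ be a trivial fibration (respectively a fibration) in $[\mI,\Psh(\mB)]$, and let $S^r,T^r$ be the right adjoints of $S,T$. By adjunction, lifting $\alpha Y$ against $M\to N$ amounts to lifting a map out of $Y$ through
$$T^rM\to T^rN\times_{S^rN}S^rM.$$
By (K), the component of this map at $x\in\mI$ and $a\in\mA$ is the map of Lemma \ref{lem:basic}(a) for $\alpha_{\y_{\mA}a}$ and $M(x)\to N(x)$. So the map is a trivial fibration, and the lift exists because $Y$ is cofibrant.
\end{proof}

A transformation between left Quillen $\mV$-functors is a \emph{cofibrant-wise equivalence} if its components at cofibrant objects are weak equivalences.

\begin{corollary}\label{cor:detect}
A transformation $\alpha\colon S\to T$ of left Quillen $\mV$-functors $\Psh(\mA)\to\Psh(\mB)$ is a cofibrant-wise equivalence as soon as $\alpha\y_{\mA}$ is a weak equivalence.
\end{corollary}

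\begin{proof}
We use Brown's factorization argument \cite{Bro73}. Factor $(\alpha\y_{\mA},\id)\colon S\y_{\mA}\sqcup T\y_{\mA}\to T\y_{\mA}$ as a cofibration into some $Z$ followed by a weak equivalence. By (K) we get $s\colon S\to\widehat Z$, $t\colon T\to\widehat Z$ and $r\colon\widehat Z\to T$, with $r\circ s=\alpha$ and $r\circ t=\id$. At representables, $s$ and $t$ are cofibrations by Lemma \ref{lem:basic}(b,c), and weak equivalences by two-out-of-three. By Lemma \ref{lem:cof}, with $\mI$ the unit $\mV$-category, they are weak equivalences at every cofibrant object. Hence so are $r$ and $\alpha$.
\end{proof}

\subsection{Profunctors and weak functors}
Let $\mL$ be the $2$-category whose objects are the small locally fibrant-cofibrant $\mV$-categories, whose arrows $\mA\to\mB$ are the left Quillen $\mV$-functors $\Psh(\mA)\to\Psh(\mB)$, and whose $2$-cells are transformations. Let $\mW$ be the class of cofibrant-wise equivalences. It is closed under whiskering, by (M1) and because left Quillen functors preserve cofibrant objects. Thus \S\ref{sec:localization} applies. (On size, see Remark \ref{rem:size}.)

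\begin{definition}[{\cite[3.8--3.14]{Leo26}}]\label{def:pro}
The $2$-category of \emph{Quillen profunctors} is $\Pro_{\mV}=\mL[\mW^{-1}]$. Let $\widetilde{\y(\mB)}\subseteq\Psh(\mB)$ be the full $\mV$-subcategory of fibrant-cofibrant presheaves which are isomorphic in $\Ho\Psh(\mB)$ to a representable. A Quillen profunctor is \emph{representable}, or a \emph{weak $\mV$-functor}, if it is isomorphic in $\Pro_{\mV}(\mA,\mB)$ to $\widehat X$ for some $\mV$-functor $X\colon\mA\to\widetilde{\y(\mB)}$.
\end{definition}

In \cite{Leo26} one extends a cofibrant replacement $QX$ in place of $X$. The notion is the same, since $\widehat{QX}\to\widehat X$ lies in $\mW$ by Lemma \ref{lem:basic}(b,d) and Corollary \ref{cor:detect}. Note also that, by (M2), each object of $\widetilde{\y(\mB)}$ receives a weak equivalence from a representable.

\begin{lemma}\label{lem:compose}
The weak $\mV$-functors are the arrows of a locally full sub-$2$-category $\mV\Cat^h$ of $\Pro_{\mV}$ containing all the objects.
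\end{lemma}

\begin{proof}
The identity of $\mA$ is isomorphic to $\widehat{\y_{\mA}}$. Let $X\colon\mA\to\widetilde{\y(\mB)}$ and $U\colon\mB\to\widetilde{\y(\mC)}$ be given. Choose a trivial cofibration $\widehat UX\to Z$ with $Z$ fibrant in $[\mA,\Psh(\mC)]$. The values of $Z$ are fibrant, and are cofibrant by Lemma \ref{lem:basic}(b,d). A weak equivalence $\y_{\mB}b\to Xa$ gives, by (M1), weak equivalences $Ub\to\widehat UXa\to Za$. So $Z$ takes values in $\widetilde{\y(\mC)}$. The extension $\widehat U\widehat X\to\widehat Z$ lies in $\mW$ by Corollary \ref{cor:detect}.
\end{proof}

\subsection{The construction of conjoints}

\begin{theorem}\label{th:main}
The inclusion $\mV\Cat^h\to\Pro_{\mV}$ is an equipment.
\end{theorem}

\begin{proof}
Only the existence of conjoints remains to be shown. Having a right adjoint is invariant under isomorphism, so we may take $F=\widehat X$ with $X\colon\mA\to\widetilde{\y(\mB)}$. Let $G$ be the right Quillen $\mV$-adjoint of $F$, with unit $u\colon\id\to GF$ and counit $e\colon FG\to\id$. We construct the data of Lemma \ref{lem:four}. Every equation below is an equality of transformations.

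\smallskip
\emph{The first factorization.} In $[\mB,\Psh(\mA)]$, choose a trivial fibration $Y\to G\y_{\mB}$ with $Y$ cofibrant. Then $R=\widehat Y$ is left Quillen by Lemma \ref{lem:basic}(b,d), and by (K) the chosen map extends to $g\colon R\to G$. Let $\epsilon\colon FR\to\id$ be the transpose of $g$, so that
$$\epsilon=e\circ Fg,\qquad g=G\epsilon\circ uR.$$
For $a\in\mA$, pick a weak equivalence $w\colon\y_{\mB}b\to Xa$. Its source and target are fibrant-cofibrant, so $Rw$ and $Gw$ are weak equivalences by (M1). So is $g_{\y_{\mB}b}$, by construction. Since $g_{Xa}\circ Rw=Gw\circ g_{\y_{\mB}b}$, it follows that $gX\colon RX\to GX$ is a weak equivalence.

\smallskip
\emph{The second factorization.} In $[\mA,\Psh(\mA)]$, factor $(u\y_{\mA},gX)$ as a cofibration followed by a weak equivalence,
$$\y_{\mA}\sqcup RX\rightarrowtail Z\xrightarrow{\ \sim\ }GX.$$
The values of $\y_{\mA}\sqcup RX$ are cofibrant, so $E=\widehat Z$ is left Quillen by Lemma \ref{lem:basic}(b,d). By (K) the factorization extends to
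$$\id\sqcup RF\xrightarrow{\ (i,j)\ }E\xrightarrow{\ p\ }GF,\qquad p\circ i=u,\qquad p\circ j=gF.$$
As $gX$ and $p\y_{\mA}$ are weak equivalences, so is $j\y_{\mA}$. Hence $j\in\mW$ by Corollary \ref{cor:detect}. Put $\lambda=eF\circ Fp\colon FE\to F$. Then
$$\lambda\circ Fi=eF\circ Fu=\id_F,\qquad \lambda\circ Fj=eF\circ FgF=\epsilon F,$$
which is \eqref{eq:left}.

\smallskip
\emph{The lift.} Consider the square
$$\begin{tikzcd}[column sep=6em,row sep=3em]
R\sqcup RFR \ar[r,"{(\id_R,\,R\epsilon)}"] \ar[d,"{(iR,\,jR)}"'] & R \ar[d,"g"]\\
ER \ar[r,"G\epsilon\,\circ\,pR"'] \ar[ur,dashed,"\rho"] & G.
\end{tikzcd}$$
It commutes on the first summand because $G\epsilon\circ uR=g$. It commutes on the second because $G\epsilon\circ gFR=g\circ R\epsilon$, by naturality of $g$.

Restrict the square along $\y_{\mB}$. The right side becomes the trivial fibration $Y\to G\y_{\mB}$, and the left side becomes $(i,j)Y$. Now $(i,j)$ is a transformation of left adjoints whose components at representables are cofibrations, by Lemma \ref{lem:basic}(b). So $(i,j)Y$ is a cofibration by Lemma \ref{lem:cof}, and the restricted square has a lift. By (K) this lift extends to $\rho\colon ER\to R$, and the upper triangle commutes by uniqueness of extensions. This is \eqref{eq:right}.

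\smallskip
The functors $F$, $R$ and $E$ are left Quillen, so $\epsilon,i,j,\lambda,\rho$ are $2$-cells of $\mL$. Lemma \ref{lem:four} gives $F\dashv R$ in $\Pro_{\mV}$.
\end{proof}

\begin{remark}
The conjoint $R$ is the profunctor $F^\vee=\overline{G\y_{\mB}}$ of \cite{Leo26}. The counit used there is identified with $e\circ Fg$ in the proof of \cite[Proposition 3.16]{Leo26}. Since a counit determines its unit, the two adjunctions coincide.
\end{remark}

\begin{remark}\label{rem:size}
The localizations may be formed in a larger universe, and their size played no role above. They are in fact locally small, by Quillen's usual argument. Indeed, $\mL(\mA,\mB)$ is equivalent to the full subcategory $\mD\subseteq[\mA,\Psh(\mB)]$ of diagrams with cofibrant values, with $\mW$ corresponding to the weak equivalences. This subcategory contains all cofibrant objects, and so contains their cylinders. Thus a zigzag in $\mD$ can be replaced by one between fibrant-cofibrant objects, and each backward arrow of the latter by a homotopy inverse. Every morphism of the localization is therefore represented by a single map between fixed fibrant-cofibrant replacements.
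\end{remark}

\end{document}
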